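\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\title[The 2-D Dirac--Klein--Gordon system below the charge]
{Flux estimates and global well-posedness below the charge for the 2-D
Dirac--Klein--Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dirac--Klein--Gordon system in two space dimensions is
globally well-posed for large data of infinite charge. The result holds in
$H^s\times H^r\times H^{r-1}$ for $-1/5<s\le0$ and $1/4-s/2<r<3/4+2s$. For
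$s\le0$ this is the whole region of the local theory of D'Ancona, Foschi and
Selberg. Large global solutions were previously known only for $s\ge0$. We also
show that the norm of the solution grows at most polynomially in time. The proof
combines bilinear estimates for the two coupling terms with an almost
conservation law of I-method type. The low frequencies of the spinor are
measured only by their flux across planes, which is controlled uniformly in the
meson field.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

We study the initial value problem for the Dirac--Klein--Gordon (DKG) system in
the plane,
\begin{equation}\label{DKG}
\begin{cases}
-i(\p_t+\alpha\cdot\nabla)\psi+M\beta\psi=\phi\beta\psi,
 \qquad t\in\R,\quad x\in\R^2,\\
(\p_t^2-\Delta+m^2)\phi=\lan\beta\psi,\psi\ran,\\
(\psi,\phi,\p_t\phi)(0)=(\psi_0,\phi_0,\phi_1).
\end{cases}
\end{equation}
The spinor $\psi$ takes values in $\mathbb C^2$, the meson field $\phi$ is real,
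$M,m\ge0$, and $\alpha^1,\alpha^2,\beta$ are the Pauli matrices. The data belong
to
\[
\cH^{s,r}=H^s(\R^2)\times H^r(\R^2)\times H^{r-1}(\R^2).
\]
The energy of \eqref{DKG} has no sign, so the large data theory relies on the
conservation of the charge $\|\psi(t)\|_{L^2}^2$. The following results are
known; see also the recent account in \cite{Borges}.
\begin{itemize}
\item D'Ancona, Foschi and Selberg \cite{DFS2} proved local well-posedness in a
region of the $(s,r)$-plane whose part in $\{s\le0\}$ is the triangle
\begin{equation}\label{range}
-\tfrac15<s\le0,\qquad \tfrac14-\tfrac s2<r<\tfrac34+2s .
\end{equation}
Their proof is a contraction argument in Bourgain spaces. The existence time
depends only on the norm of the data, and the solution map is Lipschitz on
bounded sets.
\item Gr\"unrock and Pecher \cite{GP} proved global well-posedness in
$\cH^{s,s+1/2}$ for every $s\ge0$.
\item In one space dimension, global well-posedness goes back to Chadam
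\cite{Chadam}. It was extended below the charge by Selberg \cite{Selberg},
Tesfahun \cite{Tesfahun} and Candy \cite{Candy1}, who reached $s>-1/6$.
\end{itemize}
Whether the two-dimensional solutions with $s<0$ are global has, to our
knowledge, remained open.

The argument of \cite{GP} follows Colliander, Holmer and Tzirakis \cite{CHT}. It
shows that the norm of $\phi$ cannot double in a time much shorter than the
inverse of the charge, and so it gives a bound which is exponential in the
charge. If $s<0$, the frequencies of $\psi_0$ below $N$ carry a charge of order
$N^{2|s|}$. The high-low method \cite{Bourgain} and the I-method \cite{CKSTT}
gain only a negative power of $N$, which cannot compensate for such a bound.

Our plan comes from the work of Corcho and Matheus \cite{CM} on the
Schr\"odinger--Debye system. They go below $L^2$ by keeping the potential as an
unknown in a space of its own and proving a separate bilinear estimate for each
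coupling term. They then combine an almost conservation law for the truncated
mass with a bound for the potential which is linear in that mass and does not
deteriorate with the number of time steps. This last bound comes from the
relaxation term in the Debye equation.

There is no relaxation in \eqref{DKG}, and we use causality in its place. The
flux of charge across a spacelike or null plane is at most the total charge,
whatever the real potential in the Dirac equation. We prove that this
information on the low frequencies of $\psi$ is enough to estimate both coupling
terms. It gives a bound for $\phi$ which is linear in the truncated charge and
which also shows that $\widehat\phi$ is spread over all directions. Thanks to
this spreading, the high frequencies of $\psi$ are almost free on the whole
interval $[0,T]$, although $\phi$ is large. No subdivision into short time steps
is needed.

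Our main result is the following.

\begin{theorem}\label{main}
Let $M,m\ge0$ and let $(s,r)$ satisfy \eqref{range}. For all data in
$\cH^{s,r}$, the local solution of \eqref{DKG} given by \cite{DFS2} extends to
all times. Moreover, for every $T>0$:
\begin{enumerate}
\item[(i)] the solution map is Lipschitz from bounded subsets of $\cH^{s,r}$
into $C([-T,T];\cH^{s,r})$;
\item[(ii)] there is $C=C(s,r,M,m)$ such that, for data of norm at most $D$,
\begin{equation}\label{growth}
\sup_{|t|\le T}\|(\psi,\phi,\p_t\phi)(t)\|_{\cH^{s,r}}\le C(1+T+D)^C .
\end{equation}
\end{enumerate}
\end{theorem}

Several of our tools are due to others. The null structure of DKG was found in
its complete form in \cite{DFS3}. Energy estimates on null planes, paired with
plane wave decompositions, were introduced by Tataru \cite{Tataru} and used for
Dirac equations by Bournaveas and Candy \cite{BC}; see also \cite{Li} on null
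form estimates for Dirac equations. Measuring the distance from an exact solution
by a quadratic variation is an idea of Koch and Tataru \cite{KT}. We also use a
mixed norm version of Wolff's bilinear restriction theorem \cite{Wolff}, recalled
in Lemma \ref{l.free}.

Section \ref{s.prelim} introduces the norms and collects the linear and free
wave estimates. The bilinear estimates for $\phi\beta\psi$ and
$\lan\beta\psi,\psi\ran$ are proved in Section \ref{s.bilinear}. Section
\ref{s.global} contains the almost conservation law and the proof of Theorem
\ref{main}.

\section{\textbf{Preliminary Estimates}}\label{s.prelim}

Fix $T\ge1$ and an interval $J=[0,T']\subset[0,T]$. \emph{Functions defined on
$J\times\R^2$ are always extended by zero.} A small $\eps>0$, depending on $s$ and
$r$, is chosen in Section \ref{ss.norms}. Implicit constants may depend on
$s,r,M,m,\eps$ and polynomially on $T$, but not on $T'$, on the frequency
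parameters or on the solution. In an exponent $C\eps$ the constant $C$ is
absolute.

The letters $\lambda,\mu,\nu,N$ denote dyadic numbers $\ge1$. The multiplier
$P_{\le\lambda}$ has symbol $p(\xi/\lambda)$, where $p$ is smooth, real and radial,
$p=1$ for $|\xi|\le1$ and $p=0$ for $|\xi|\ge2$. We put $P_1=P_{\le1}$,
$P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$, and
$P_{>\lambda}=1-P_{\le\lambda}$. A function \emph{has frequency $\lambda$} if its
spatial Fourier support lies in the support of the symbol of $P_\lambda$. For
$E\subset\R^2$, $P_E$ is the multiplier with symbol $\one_E$.

For a unit vector $\omega$ let $\Pi^\omega=\frac12(1+\alpha\cdot\omega)$. This is an
orthogonal projection and $\beta\Pi^\omega=\Pi^{-\omega}\beta$. The null structure is
expressed by
\begin{equation}\label{null}
\begin{gathered}
\lan\beta u,w\ran=\lan\beta\Pi^\omega u,\Pi^{-\omega}w\ran
+\lan\beta\Pi^{-\omega}u,\Pi^{\omega}w\ran,\\
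|\Pi^{-\omega}\Pi^{\omega'}|\lesssim|\omega-\omega'| .
\end{gathered}
\end{equation}
Let $\Pi_\pm$ be the multiplier with symbol $\Pi^{\pm\xi/|\xi|}$, and let
$\|u\|_{X^b_\pm}=\|\lan\tau\pm|\xi|\ran^b\widetilde u\|_{L^2}$, where $\widetilde u$
is the space-time Fourier transform. For spinors $u$ and scalars $\varphi$ we set
\[
\|u\|_{X^b}^2=\sum_\pm\|\Pi_\pm u\|_{X^b_\pm}^2,\qquad
\|\varphi\|_{X^b}=\big\|\lan|\tau|-|\xi|\ran^b\widetilde\varphi\big\|_{L^2},
\]
and we abbreviate $X=X^{1/2-\eps}$ and $X^*=X^{-1/2+\eps}$.

We call an element of $X^b_\pm$ a \emph{half wave} of sign $\pm$. The
\emph{direction} of its frequency $\xi$ is $\pm\xi/|\xi|$, and its
\emph{modulation} is $|\tau\pm|\xi||$. Complex conjugation reverses the sign and
preserves the directions. A spinor splits into half waves by means of $\Pi_\pm$,
and a scalar according to the sign of $\tau$. If $b>1/2$, a half wave can be
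written as
\begin{equation}\label{transfer}
u=\int e^{it\tau}e^{\mp it|\nabla|}f_\tau\,d\tau,\qquad
\int\|f_\tau\|_{L^2}\,d\tau\lesssim\|u\|_{X^b_\pm}.
\end{equation}
Hence every estimate below for the modulus of a product of free waves also holds
in $X^b_\pm$.

For $v\in\R^2$ with $|v|\le1$, the change of variables $(c,x)\mapsto(c+v\cdot x,x)$
preserves measure, and we denote by $L^q_cL^2_x$ the mixed norms in these
coordinates. The \emph{flux norm} of a spinor is
\[
\|u\|_F=\sup_{|v|\le1}\big\|(1-\alpha\cdot v)^{1/2}u\big\|_{L^\infty_cL^2_x}.
\]
If $v=|v|\omega$, then
\begin{equation}\label{density}
|(1-\alpha\cdot v)^{1/2}u|^2=(1-|v|)|\Pi^\omega u|^2+(1+|v|)|\Pi^{-\omega}u|^2 .
\end{equation}
The flux norm dominates the $L^\infty_tL^2_x$ norm. It is translation invariant, so
the operators $P_{\le\lambda}$ are uniformly bounded on $F$.

\begin{lemma}\label{l.flux}
Let $V$ be real and bounded with all its derivatives. If $u$ solves
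$(\p_t+\alpha\cdot\nabla)u=iV\beta u$ on $J$ with $u(0)\in L^2$, then
$\|u\|_F\le\|u(0)\|_{L^2}$. Moreover, $\|w\|_F\lesssim\|w\|_{X^b}$ for all spinors $w$
and all $b>1/2$.
\end{lemma}

\begin{proof}
By density we may assume $u(0)\in H^\infty$. Integrate the identity
$\p_t|u|^2+\nabla\cdot\lan\alpha u,u\ran=0$ over $\{t\in J,\ t<c+v\cdot x\}$. The term
on the plane $t=c+v\cdot x$ is $\int\lan(1-\alpha\cdot v)u,u\ran\,dx$, the term on
$t=T'$ is nonnegative, and their sum is at most $\|u(0)\|_{L^2}^2$. The last claim
follows from the case $V=0$, on arbitrary intervals, and \eqref{transfer}.
\end{proof}

We need the following time localization properties.

\begin{lemma}\label{l.time}
Multiplication by the characteristic function of a time interval is bounded on
$X$, uniformly in the interval. If the intervals $J_k$ are disjoint and the $u_k$
are spinors, then
\[
\Big\|\sum_k\one_{J_k}u_k\Big\|_X^2\lesssim\sum_k\|u_k\|_X^2,\qquad
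\Big\|\sum_k\one_{J_k}u_k\Big\|_F^2\le\sum_k\|u_k\|_F^2 .
\]
\end{lemma}

\begin{proof}
The first claim is the corresponding classical fact for $H^b(\R)$, $0\le b<1/2$.
The square of the $\dot H^b$ norm of $g$ is a multiple of
$\iint\|g(t)-g(t')\|^2|t-t'|^{-1-2b}\,dt\,dt'$. If $g$ is a sum of functions with
disjoint supports, at most two of them contribute to $g(t)-g(t')$. This gives the
inequality in $X$, and the one in $F$ is immediate.
\end{proof}

\begin{lemma}\label{l.linear}
If $(\p_t+\alpha\cdot\nabla)u=G$ on $J$, then
\begin{equation}\label{linD}
\|u\|_X+\|u\|_F\lesssim\|u(0)\|_{L^2}+\|G\|_{X^*}.
\end{equation}
If $(\p_t^2-\Delta+m^2)\phi=G$ on $J$ and $\phi$ has frequency $\mu$, then
\begin{equation}\label{linW}
\mu\|\phi\|_X+\|(\mu\phi,\p_t\phi)\|_{L^\infty_tL^2_x}
\lesssim\|(\mu\phi,\p_t\phi)(0)\|_{L^2}+\|G\|_{X^*}.
\end{equation}
\end{lemma}

\begin{proof}
By the usual Duhamel estimate (see \cite[Lemma 2.1]{GTV}), $u$, $\mu\phi$ and
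$\p_t\phi$ have extensions beyond $J$ whose $X^{1/2+\eps}$ norms are bounded by the
right-hand sides. The mass $m$ changes the modulation only by $O(1)$. For $\mu=1$
one applies that estimate to the first order system for $(\phi,\p_t\phi)$, whose
propagator grows at most linearly. Now use Lemmas \ref{l.flux} and \ref{l.time}.
\end{proof}

Finally, we recall two bilinear estimates.

\begin{lemma}\label{l.free}
Let $u_j=e^{\mp_jit|\nabla|}f_j$, $j=1,2$, be free scalar half waves with Fourier
supports $E_j\subset\R^2$.
\begin{enumerate}
\item[(a)] Suppose that one of the sets $E_1,E_2,E$ lies in a disc of radius
$O(\mu)$. Suppose also that the directions of $\xi_1\in E_1$ and $\xi_2\in E_2$ are at
distance at least $\gamma$ whenever $\xi_1+\xi_2\in E$. Then
\[
\|P_E(u_1u_2)\|_{L^2_{t,x}}\lesssim(\mu/\gamma)^{1/2}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
\item[(b)] Suppose that $E_1,E_2\subset\{|\xi|\sim\ell\}$ for some $\ell>0$, and that
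the two sets of directions are at distance $\gtrsim1$. Then for $4/3<q\le2$,
\[
\|u_1u_2\|_{L^q_tL^2_x}\lesssim\ell^{1-1/q}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After a decomposition into squares we may assume that $E_1$ lies in a disc of
radius $O(\mu)$. By Cauchy--Schwarz it suffices to bound
$\int\delta(\tau\pm_1|\eta|\pm_2|\xi-\eta|)\,d\eta$, taken over $\eta\in E_1\cap(\xi-E_2)$,
uniformly in $\tau\in\R$ and $\xi\in E$. The gradient of the phase has length at least
$\gamma$. Its level sets are conics, which meet the disc in length $O(\mu)$.

(b) By scaling and conjugation this is the bilinear restriction estimate for the
cone in $L^q_tL^2_x(\R^{1+2})$. See Lee and Vargas \cite{LV}, or
\cite[Theorem 1.2]{Candy2} with $n=r=2$.
\end{proof}

\section{\textbf{Bilinear Estimates for the Coupling Terms}}\label{s.bilinear}

By duality, both coupling terms lead to the form
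\[
\cT(\varphi,u,w)=\int_J\int_{\R^2}\varphi\,\lan\beta u,w\ran\,dx\,dt .
\]
Since $\overline{\cT(\varphi,u,w)}=\cT(\bar\varphi,w,u)$, the two spinors play the same
role.

\subsection{Frequency localized estimates}

For a scalar $\varphi$ of frequency $\mu$ we define
\[
\|\varphi\|_{Y_\mu}=\sup_{\mu^{-1/2}\le\theta\le1}\ \sup_\kappa\
\theta^{-1/2}\|P_\kappa\varphi\|_X ,
\]
where $\kappa$ runs over the sectors of aperture $\theta$ with vertex at the origin.
Thus
\begin{equation}\label{XY}
\|\varphi\|_X\lesssim\|\varphi\|_{Y_\mu}\lesssim\mu^{1/4}\|\varphi\|_X .
\end{equation}

\begin{proposition}\label{p.tri}
Let $\varphi,u,w$ be supported in $J\times\R^2$.
\begin{enumerate}
\item[(a)] If $\varphi$ has frequency $\mu$ and Fourier support in a sector of aperture
$\theta\ge\mu^{-1/2}$, and all three factors have frequencies $\lesssim\lambda$, then
\[
|\cT(\varphi,u,w)|\lesssim\lambda^{C\eps}(\mu\theta)^{1/2}\|\varphi\|_X\|u\|_F\|w\|_F .
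\]
\item[(b)] If $\varphi$ and $u$ have frequencies $|\xi|\sim\lambda$, and $w$ has
frequencies $|\xi|\lesssim\nu\lesssim\lambda$, then
\[
|\cT(\varphi,u,w)|\lesssim\lambda^{C\eps}\min\{\lambda^{1/4},\nu^{1/2}\}
\|\varphi\|_X\|u\|_X\min\{\|w\|_F,\|w\|_X\}.
\]
\item[(c)] If $\varphi$ has frequency $\mu$ and $u$ has frequency $\lambda\ge16\mu$, then
\[
|\cT(\varphi,u,w)|\lesssim\lambda^{C\eps}(\mu/\lambda)^{1/2}
\|\varphi\|_{Y_\mu}\|u\|_X\|w\|_X .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce to half waves in $X^b$, where $b=1/2+\eps$. In (c) we replace the
time integral by an integral over $\R$, while in (a) and (b) we keep it over $J$.
Split every factor measured in $X$ or $Y_\mu$ at modulation $\lambda^6$. A piece of
higher modulation gains $\lambda^{-2}$ in $L^2_{t,x}$. Placing the other two factors in
$L^4_tL^2_x$ and $L^4_tL^\infty_x$, we get a total factor $\lambda^{-1}$, which is acceptable.
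For a piece of lower modulation, the $X^b$ norm is at most $O(\lambda^{12\eps})$ times
the $X$ norm.

So we may use $X^b$ in place of $X$, also in the definition of $Y_\mu$, and we may lose
logarithms of $\lambda$. By Lemma \ref{l.flux}, in (b) we need only consider
$\|w\|_F$.

\smallskip\noindent\textbf{Proof of (a).}
By \eqref{transfer} we may take $\varphi=e^{\mp it|\nabla|}f$. Polar coordinates give
$\varphi=\int f_\omega(t-x\cdot\omega)\,d\omega$, where $\omega$ runs over an arc of length
$\theta$ and $\int\|f_\omega\|_{L^2(\R)}^2\,d\omega\lesssim\mu\|f\|_{L^2}^2$. Hence
$\int\|f_\omega\|_{L^2}\,d\omega\lesssim(\mu\theta)^{1/2}\|f\|_{L^2}$. By \eqref{null},
\[
|\lan\beta u,w\ran|\le|\Pi^{-\omega}u|\,|w|+|u|\,|\Pi^{-\omega}w| .
\]
Using \eqref{density} with $v=\omega$, we find
\[
\iint|f_\omega(t-x\cdot\omega)|\,|\Pi^{-\omega}u|\,|w|\,dx\,dt
\le\|f_\omega\|_{L^2}\|u\|_F\|w\|_{L^2_{t,x}}
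\le T^{1/2}\|f_\omega\|_{L^2}\|u\|_F\|w\|_F .
\]
The other term is symmetric, and it remains to integrate in $\omega$.

\smallskip\noindent\textbf{Proof of (b).}
We make a Whitney decomposition of the pairs of directions of $\varphi$ and $u$, at
dyadic scales $\lambda^{-1/2}\lesssim\theta\le1$. In a piece of scale $\theta$, all
directions lie within $O(\theta)$ of a unit vector $\omega$. The two sets of directions
are at distance $\gtrsim\theta$, except possibly at the smallest scale. At each scale
the pieces are summed by Cauchy--Schwarz, so we may consider a single piece.

Put $v=(1-\theta^2)\omega$ and $U=\Pi^\omega u+\theta^{-1}\Pi^{-\omega}u$. By \eqref{null}, the
components of $U$ are half waves of norm $O(\|u\|_{X^b})$, and
\[
|\lan\beta u,w\ran|\le|U|\big(|\Pi^{-\omega}w|+\theta|\Pi^\omega w|\big).
\]
Therefore \eqref{density} gives
\begin{equation}\label{b1}
|\cT(\varphi,u,w)|\lesssim\|w\|_F\,\|\one_J\varphi U\|_{L^1_cL^2_x},\qquad c=t-v\cdot x .
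\end{equation}

We next localize in $t-x\cdot\omega$. Choose a Schwartz function $\eta$ with $|\eta|\ge1$ on
$[0,1]$ and with $\widehat\eta$ supported in a small interval $[-c_0,c_0]$. For
$j\in\mathbb Z$ let $\varphi_j=\eta(\theta^{-2}(t-x\cdot\omega)-j)\varphi$, and define $U_j$ in
the same way.

This multiplication shifts $(\tau,\xi)$ by $k\theta^{-2}(1,-\omega)$ with $|k|\le c_0$. Since
$\theta^{-2}\lesssim\lambda$, for small $c_0$ it preserves the size of the frequencies and the
separation of the directions. The derivative of $\tau\pm|\xi|$ along $(1,-\omega)$ is
$O(\theta^2)$ on the supports, so the modulation changes by $O(1)$. Parseval's identity
for Fourier series in $k$ then yields
\begin{equation}\label{b2}
\sum_j\|\varphi_j\|_{X^b_\pm}^2\lesssim\|\varphi\|_{X^b_\pm}^2,\qquad
\sum_j\|U_j\|_{X^b_\pm}^2\lesssim\|u\|_{X^b}^2 .
\end{equation}
We have $c=(1-\theta^2)(t-x\cdot\omega)+\theta^2t$. Hence, on the set where $t\in J$ and
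$j\le\theta^{-2}(t-x\cdot\omega)<j+1$, the variable $c$ stays in an interval of length
$O(T\theta^2)$. By H\"older's inequality, for $1\le q\le2$,
\begin{equation}\label{b3}
\|\one_J\varphi U\|_{L^1_cL^2_x}\lesssim\theta^{2-2/q}\sum_j\|\varphi_jU_j\|_{L^q_cL^2_x}.
\end{equation}

\emph{Separated directions.} Take $1/q=3/4-\eps$. By \eqref{transfer} we may treat
$\varphi_j$ and the components of $U_j$ as free scalar waves. Apply the Lorentz boost of
velocity $v$, whose Lorentz factor is $\sim\theta^{-1}$. The new time $t'$ is a multiple
$\sim\theta^{-1}$ of $c$, and on each slice $dx'\sim\theta\,dx$. The new frequencies have size
$\sim\lambda\theta$. Their directions are separated by $\gtrsim1$, because Minkowski products
are invariant. The $\dot H^{1/2}$ norm of a half wave is invariant too, so each $L^2$ norm
is multiplied by $\sim\theta^{-1/2}$. Lemma \ref{l.free}(b) gives
\[
\|\varphi_jU_j\|_{L^q_cL^2_x}\lesssim
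\theta^{1/q-1/2}(\lambda\theta)^{1-1/q}\theta^{-1}\|\varphi_j\|_{X^b_\pm}\|U_j\|_{X^b_\pm}.
\]
With \eqref{b1}--\eqref{b3} we obtain the constant
$\theta^{-1/2}(\lambda\theta^2)^{1/4+\eps}\le\lambda^{1/4+\eps}$.

\emph{The smallest scale.} Here $\theta\sim\lambda^{-1/2}$ and we take $q=2$. If $\varphi_j$ has
spatial Fourier support in $E$, Bernstein's inequality gives
\[
\|\varphi_jU_j\|_{L^2_{t,x}}\lesssim|E|^{1/2}\|\varphi_j\|_{X^b_\pm}\|U_j\|_{X^b_\pm}.
\]
The resulting constant is $\lambda^{-1/2}|E|^{1/2}$, and $|E|\lesssim\lambda^{3/2}$. This
completes the proof of the bound with $\lambda^{1/4}$.

\emph{The bound with $\nu^{1/2}$.} We may assume $\nu\ll\lambda^{1/2}$. The frequencies of
$\varphi$ and $u$ add up to $O(\nu)$. If the two half waves have the same sign, their
directions are almost opposite. Then Lemma \ref{l.free}(a) and
$\|w\|_{L^2_{t,x}}\lesssim\|w\|_F$ give the constant $\nu^{1/2}$.

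If the signs differ, the directions agree up to $O(\nu/\lambda)$. We replace the Whitney
decomposition by one into sectors of aperture $\nu/\lambda$, and repeat the argument for
the smallest scale with $\omega$ the central direction of the sector. The shifts are
parallel to $\omega$, so now $|E|\lesssim\lambda\nu$ and the constant is again $\nu^{1/2}$.

\smallskip\noindent\textbf{Proof of (c).}
Let $\xi$, $\xi_1$ and $\xi_2=\xi+\xi_1$ be the frequencies of $\varphi$, $u$ and $w$. We make
a Whitney decomposition according to the angle between the \emph{lines} $\R\xi$ and
$\R\xi_1$, at scales $\mu^{-1/2}\lesssim\theta\le1$. On a piece of scale $\theta$,
\begin{equation}\label{wedge}
|\xi\wedge\xi_1|=|\xi\wedge\xi_2|=|\xi_1\wedge\xi_2|\lesssim\mu\lambda\theta .
\end{equation}
The reverse inequality also holds, except possibly at the smallest scale. We call a
piece \emph{separated} when it holds.

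Cut the sector of $u$ further into sectors of aperture $\mu\theta/\lambda$. By
\eqref{wedge}, $w$ may be restricted to a fixed enlargement of each of them. By
Cauchy--Schwarz it suffices to obtain the bound $(\mu/\lambda)^{1/2}$ for one triple of
sectors, assuming $\|\varphi\|_{X^b}\le\theta^{1/2}$ and $\|u\|_{X^b}=\|w\|_{X^b}=1$.

Consider the product of $\varphi$ with a component of either spinor, projected onto the
sector of the other one. Its $L^2_{t,x}$ norm is
\begin{equation}\label{lowhigh}
O(\mu^{1/2}).
\end{equation}
For a separated piece this is Lemma \ref{l.free}(a) with $\gamma\sim\theta$. Otherwise
$\theta\sim\mu^{-1/2}$, and it follows from
$\|\varphi\|_{L^\infty}\lesssim(\mu^2\theta)^{1/2}\theta^{1/2}$.

\emph{Case 1: $u$ and $w$ have opposite signs.} One of the three modulations is
$\gtrsim\lambda$, and we put that factor in $L^2_{t,x}$, gaining $\lambda^{-1/2}$. If it is a
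spinor, we conclude by \eqref{lowhigh}. If it is $\varphi$, we apply Lemma \ref{l.free}(a)
to the spinors, with $\gamma\sim1$. In both cases the bound is $(\mu/\lambda)^{1/2}$.

\emph{Case 2: $u$ and $w$ have the same sign.} Their directions agree up to
$O(\mu\theta/\lambda)$, so \eqref{null} gains the factor $\mu\theta/\lambda$. For a separated piece,
\[
|\xi|^2-(|\xi_1|-|\xi_2|)^2=2(|\xi_1||\xi_2|-\xi_1\cdot\xi_2)\sim\mu^2\theta^2 ,
\]
and so one of the three modulations is $\gtrsim\mu\theta^2$. If it belongs to a spinor,
\eqref{lowhigh} gives
\[
\frac{\mu\theta}{\lambda}\,(\mu\theta^2)^{-1/2}\mu^{1/2}=\frac\mu\lambda .
\]
The same bound holds at the smallest scale, where $\mu\theta^2\sim1$ and we simply put $w$
in $L^2_{t,x}$. If the large modulation belongs to $\varphi$, we apply Lemma
\ref{l.free}(a) to the spinors with $\gamma\sim\mu\theta/\lambda$, and get
\[
\frac{\mu\theta}{\lambda}\,(\mu\theta^2)^{-1/2}\theta^{1/2}\Big(\frac\lambda\theta\Big)^{1/2}
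=\Big(\frac\mu\lambda\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The norms for the coupled system}\label{ss.norms}

From now on $(s,r)$ satisfies \eqref{range} with $\sigma:=-s>0$, and
\[
\delta=\tfrac13\min\Big\{r-\tfrac14-\tfrac\sigma2,\ \tfrac34-2\sigma-r\Big\}>0 .
\]
We choose $\eps$ so that $k_0=4/\eps$ is an integer and all the exponents $C\eps$ below are
at most $\delta$. Since $\min\{\lambda^{1/4},\nu^{1/2}\}\le\lambda^{1/4-\sigma/2}\nu^\sigma$, we have
\begin{equation}\label{numerology}
\lambda^{C\eps-r}\min\{\lambda^{1/4},\nu^{1/2}\}\le\lambda^{-2\delta}(\nu/\lambda)^\sigma .
\end{equation}

Let $N\gg2^{k_0}$ be dyadic. Put $N_0=2^{-k_0}N$ and $\bar\lambda=\max\{\lambda,N\}$, and
define the weights
\[
\rho_\lambda=
\begin{cases}
1,&\lambda\ge N,\\
N^{-k\eps},&\lambda=2^{-k}N,\quad 0\le k\le k_0,\\
N^{-4},&\lambda\le N_0 .
\end{cases}
\]
Thus $\rho_\lambda\le\rho_{2\lambda}\le N^\eps\rho_\lambda$ and $N_0\sim N$. The weights are needed
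because the $X$ bound for either unknown at frequency $\lambda$ uses the $X$ bound for the
other at frequency $\lambda/8$. This descent stops at $N_0$, where a crude estimate
suffices.

For $a\in\{0,\sigma\}$ we set
\begin{align*}
\|u\|_{S^a}&=\sup_\lambda\,(N/\bar\lambda)^a
\big(\|P_{\le\lambda}u\|_F+\rho_\lambda\|P_\lambda u\|_X\big),\\
\|\phi\|_{\cY}&=\sup_\mu\big(\rho_\mu\mu^r\|P_\mu\phi\|_X
+\mu^{1/2}\bar\mu^{\,r-3/4}\|P_\mu\phi\|_{Y_\mu}\big).
\end{align*}
By \eqref{XY}, the first term in $\|\phi\|_\cY$ controls the second when $\mu\ge N$, and
the second controls the first when $\mu\le N_0$.

These norms give
$\|P_\mu\phi\|_{L^2_{t,x}}\lesssim N\mu^{-r}\|\phi\|_\cY$ and
$\|P_\lambda u\|_{L^\infty_tL^2_x}\lesssim\lambda^\sigma\|u\|_{S^a}$. Since $r>\sigma$, Bernstein's
inequality yields the crude estimate
\begin{equation}\label{crude}
\|P_{\le N}(\phi u)\|_{L^2_{t,x}}+\|\phi P_{\le N}u\|_{L^2_{t,x}}
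\lesssim N^3\|\phi\|_\cY\|u\|_{S^a}.
\end{equation}

\subsection{The coupling term $\phi\beta\psi$}

\begin{lemma}\label{l.hl}
Let $w$ have frequency $\lambda\ge N_0$, and let $N\le\nu\le16\bar\lambda$. Then
\[
|\cT(\phi,P_{\le\nu}u,w)|\lesssim\rho_\lambda^{-1}\lambda^{-2\delta}
\Big(\frac\nu\lambda\Big)^\sigma\Big(\frac\nu N\Big)^a\|\phi\|_\cY\|u\|_{S^a}\|w\|_X .
\]
\end{lemma}

\begin{proof}
Normalize the three norms to be $1$. Only the pieces $P_\mu\phi$ with $\mu\lesssim\lambda$
contribute.

If $\mu\ge\lambda/8$, apply Proposition \ref{p.tri}(b) with $P_\mu\phi$ and $w$ as the factors
of frequency $\sim\lambda$, and with $P_{\le\nu}u$ in $F$. Since
$\rho_\mu^{-1}\lesssim\lambda^{3\eps}\rho_\lambda^{-1}$, the claim follows from \eqref{numerology}.

If $\mu\le\lambda/16$, only $P_{\lambda'}u$ with $\lambda/4\le\lambda'\le4\lambda$ contributes, and
this forces $\nu\sim\lambda$. Proposition \ref{p.tri}(c) bounds the sum of these terms by
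\[
\lambda^{C\eps}\sum_{\mu\le\lambda/16}\Big(\frac\mu\lambda\Big)^{1/2}\mu^{-1/2}
\bar\mu^{\,3/4-r}\rho_\lambda^{-1}\Big(\frac\nu N\Big)^a
\lesssim\lambda^{1/4-r+C\eps}\rho_\lambda^{-1}\Big(\frac\nu N\Big)^a ,
\]
and $1/4-r+C\eps\le-2\delta$.
\end{proof}

\begin{proposition}\label{p.dirac}
For all $\lambda$ and $a\in\{0,\sigma\}$,
\[
\rho_\lambda\big\|P_\lambda\big((\phi-M)\beta u\big)\big\|_{X^*}
\lesssim\bar\lambda^{-2\delta}(\bar\lambda/N)^a(1+\|\phi\|_\cY)\|u\|_{S^a}.
\]
\end{proposition}

\begin{proof}
For $\lambda<N_0$ this follows from \eqref{crude} and $\rho_\lambda=N^{-4}$. Let $\lambda\ge N_0$.
Since $\Pi_\pm\beta=\beta\Pi_\mp$ and $\lan\tau+|\xi|\ran\lan\tau-|\xi|\ran\gtrsim|\xi|$, the mass
term satisfies
\[
\|P_\lambda\beta u\|_{X^*}\lesssim\lambda^{-1/2+\eps}\|P_\lambda u\|_X ,
\]
which is enough.

For the other term, normalize $\|\phi\|_\cY=\|u\|_{S^a}=1$. By duality and Lemma
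\ref{l.time} we must bound $\cT(\phi,u,w)$, where $w$ has frequency $\lambda$, is supported
in $J\times\R^2$ and satisfies $\|w\|_X\le1$. Lemma \ref{l.hl} handles
$P_{\le16\bar\lambda}u$.

A piece $P_{\lambda'}u$ with $\lambda'>16\bar\lambda$ interacts only with $P_\mu\phi$ for
$\lambda'/4\le\mu\le4\lambda'$, and here $\rho_\mu=\rho_{\lambda'}=1$. By Proposition
\ref{p.tri}(b), with $w$ in $X$, and by \eqref{numerology}, these pieces contribute
\[
\lesssim\sum_{\lambda'>16\bar\lambda}(\lambda')^{-2\delta}
\Big(\frac\lambda{\lambda'}\Big)^\sigma\Big(\frac{\lambda'}N\Big)^a
\lesssim\bar\lambda^{-2\delta}\Big(\frac{\bar\lambda}N\Big)^a .\qedhere
\]
\end{proof}

\subsection{The coupling term $\lan\beta\psi,\psi\ran$}

\begin{proposition}\label{p.wave}
Let $G=\lan\beta\psi,\psi\ran$ and $A=N^{-\sigma}\|\psi\|_{S^\sigma}$. If $\mu\ge N_0$, then
\begin{equation}\label{G1}
\rho_\mu\|P_\mu G\|_{X^*}\lesssim\mu^{1/4+2\sigma+C\eps}A^2 .
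\end{equation}
If $\mu\le N$ and $\kappa$ is a sector of aperture $\theta\ge\mu^{-1/2}$, then
\begin{equation}\label{G2}
\|P_\kappa P_\mu G\|_{X^*}\lesssim(\mu\theta)^{1/2}N^{2\sigma+C\eps}A^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may take $A=1$, so that
$\|P_{\le\lambda}\psi\|_F+\rho_\lambda\|P_\lambda\psi\|_X\le\bar\lambda^\sigma$ for all $\lambda$. Test
$G$ against a function $\varphi$ of frequency $\mu$, supported in $J\times\R^2$, with
$\|\varphi\|_X\le1$. Put $\psi'=P_{\le16\bar\mu}\psi$.

In the difference $\cT(\varphi,\psi,\psi)-\cT(\varphi,\psi',\psi')$ one spinor has frequency
$\lambda>16\bar\mu$. The other then has a comparable frequency, which is at least $N$. By
Proposition \ref{p.tri}(c) and \eqref{XY}, this difference is
\[
\lesssim\sum_{\lambda>16\bar\mu}\Big(\frac\mu\lambda\Big)^{1/2}\mu^{1/4}\lambda^{2\sigma+C\eps}
\lesssim\mu^{1/4}\bar\mu^{\,2\sigma+C\eps},
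\]
because $2\sigma+C\eps<1/2$. This is acceptable in \eqref{G1}, and also in \eqref{G2}
since $\mu^{1/4}\le(\mu\theta)^{1/2}$.

It remains to bound $\cT(\varphi,\psi',\psi')$. For \eqref{G2} apply Proposition
\ref{p.tri}(a). For \eqref{G1}, note that
$\cT(\varphi,P_{\le\mu/16}\psi,P_{\le\mu/16}\psi)=0$. What is left is a bounded number of terms
in which one spinor is $P_\lambda\psi$, with $\mu/8\le\lambda\le16\bar\mu$, and the other is
$\psi'$ or $P_{\le\mu/16}\psi$. Proposition \ref{p.tri}(b), with the latter in $F$, bounds
each of them by $\rho_\mu^{-1}\mu^{1/4+2\sigma+C\eps}$.
\end{proof}

\section{\textbf{Global well-posedness below the charge}}\label{s.global}

We now prove an a priori estimate. Let $(\psi,\phi)$ be a solution of \eqref{DKG} on
$[0,T]$ with $H^\infty$ data whose $\cH^{s,r}$ norm is at most $D$, where $D\ge1$. By
\cite{GP} such a solution exists and remains in $H^\infty$, so all the norms below are
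finite. In Sections \ref{ss.flow} and \ref{ss.ac} we assume that, on $J$,
\begin{equation}\label{boot}
\|\phi\|_\cY\le R,\qquad R\ge1,\qquad N^\delta\ge C_*R,
\end{equation}
where $C_*$ is large compared with the implicit constants.

\subsection{The linear Dirac flow}\label{ss.flow}

Let $S(t)$ be the unitary propagator, from time $0$ to time $t$, of the linear equation
\begin{equation}\label{lineq}
(\p_t+\alpha\cdot\nabla)u=i(\phi-M)\beta u .
\end{equation}
In particular $\psi(t)=S(t)\psi_0$. By \eqref{linD} and Proposition \ref{p.dirac}, every
$H^\infty$ solution of \eqref{lineq} satisfies
\begin{equation}\label{high}
\rho_\lambda\big(\|P_\lambda u\|_X+\|P_\lambda u\|_F\big)
\lesssim\|P_\lambda u(0)\|_{L^2}+R\bar\lambda^{-2\delta}(\bar\lambda/N)^a\|u\|_{S^a}.
\end{equation}

\begin{lemma}\label{l.atom}
Let $J_k\subset J$ be finitely many disjoint intervals and let $f_k\in H^\infty$. Then
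\[
\Big\|\sum_k\one_{J_k}(t)S(t)f_k\Big\|_{S^0}^2\lesssim\sum_k\|f_k\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Let $u=S(t)f$ on $J$. Lemma \ref{l.flux} and \eqref{high} with $a=0$ give
\[
\|u\|_{S^0}\lesssim\|f\|_{L^2}+RN^{-2\delta}\|u\|_{S^0}.
\]
By \eqref{boot} the last term can be absorbed. The general case follows from Lemma
\ref{l.time}.
\end{proof}

\subsection{Almost conservation of the modified charge}\label{ss.ac}

As I-operator we take $I=P_{\le N}$, so that the modified charge is
$\|I\psi(t)\|_{L^2}^2$. The next lemma controls this quantity, and also the flux of $I\psi$
across all planes.

\begin{lemma}\label{l.ac}
Under \eqref{boot},
\[
\|I\psi\|_F-\|I\psi_0\|_{L^2}\lesssim RN^{-\delta}\|\psi\|_{S^\sigma}.
\]
\end{lemma}

\begin{proof}
Put $B=R\|\psi\|_{S^\sigma}$ and $g(t)=S(t)^{-1}I\psi(t)$. Then
\[
g'(t)=iS(t)^{-1}\beta\big(I(\phi\psi)-\phi I\psi\big).
\]
Given a finite partition of $J$ into intervals $J_k$, let $\Delta_kg$ be the increment of
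$g$ over $J_k$. Take $f_k\in H^\infty$ with $\sum\|f_k\|_{L^2}^2\le1$, and let
$w=\sum\one_{J_k}S(t)f_k$. We have
\begin{align*}
-i\sum_k\lan\Delta_kg,f_k\ran_{L^2}
&=\cT(\phi,\psi,Iw)-\cT(\phi,I\psi,w)\\
&=\cT(\phi,P_{>N}\psi,Iw)-\cT(\phi,I\psi,P_{>N}w).
\end{align*}
The interaction of the two low frequency parts, which is large, has cancelled. By Lemma
\ref{l.atom}, $\|w\|_{S^0}\lesssim1$. Apply Lemma \ref{l.hl} with $\nu=N$ to each dyadic piece
of $P_{>N}\psi$ and of $P_{>N}w$. Both terms are
\[
\lesssim B\sum_{\lambda>N}\lambda^{-2\delta}\Big(\frac N\lambda\Big)^\sigma
\Big(\frac\lambda N\Big)^\sigma\lesssim BN^{-2\delta}.
\]
By duality, this bounds $(\sum\|\Delta_kg\|_{L^2}^2)^{1/2}$ for every partition. On the other
hand, \eqref{crude} gives $\|g'\|_{L^2_{t,x}}\lesssim N^3B$. For the partition into $2^n$ equal
intervals we therefore have
\begin{equation}\label{variation}
\Big(\sum_k\|\Delta_kg\|_{L^2}^2\Big)^{1/2}\lesssim B\min\{N^{-2\delta},2^{-n/2}N^3\}.
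\end{equation}

Let $g_n$ be the step function which, on each interval of this partition, equals the
value of $g$ at the left endpoint. Then $g_0=I\psi_0$ and $g_n\to g$ in $L^\infty_tL^2_x$. The
nonzero values of $g_n-g_{n-1}$ are increments of $g$ over distinct intervals of the $n$-th
partition. By Lemmas \ref{l.flux} and \ref{l.time}, $\|S(t)(g_n-g_{n-1})\|_F$ is bounded by
the left-hand side of \eqref{variation}. Summing in $n$ and using Fatou's lemma, we get
\[
\|I\psi\|_F-\|I\psi_0\|_{L^2}\lesssim BN^{-2\delta}\log N\lesssim BN^{-\delta}.\qedhere
\]
\end{proof}

\subsection{Global existence}

\begin{proposition}\label{p.apriori}
The solution $(\psi,\phi)$ satisfies the bound \eqref{growth} on $[0,T]$.
\end{proposition}

\begin{proof}
Assume \eqref{boot} on $J$. The data satisfy
$\|P_{\le\lambda}\psi_0\|_{L^2}\lesssim\lambda^\sigma D$. For $\lambda\le N$ we bound
$\|P_{\le\lambda}\psi\|_F$ by Lemma \ref{l.ac}. For $\lambda>N$ we write
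$P_{\le\lambda}=I+\sum_{N<\lambda'\le\lambda}P_{\lambda'}$ and also use \eqref{high} with $a=\sigma$.
The $X$ norms are bounded by \eqref{high} directly. Altogether,
\[
\|\psi\|_{S^\sigma}\lesssim N^\sigma D+RN^{-\delta}\|\psi\|_{S^\sigma},
\]
and hence, by \eqref{boot},
\begin{equation}\label{psibound}
\|\psi\|_{S^\sigma}\lesssim N^\sigma D ,
\end{equation}
with a constant independent of $R$.

Write $\phi=\phi^{\rm lin}+\phi^{\rm nl}$, where $\phi^{\rm lin}$ is the free Klein--Gordon wave
with data $(\phi_0,\phi_1)$. By \eqref{linW} and \eqref{XY}, $\|\phi^{\rm lin}\|_\cY\lesssim D$.
Now apply \eqref{linW} to $P_\mu\phi^{\rm nl}$ and to $P_\kappa P_\mu\phi^{\rm nl}$, and use
Proposition \ref{p.wave} with $A\lesssim D$. Since $r-\frac34+2\sigma+C\eps\le-2\delta$, we obtain
\begin{align*}
\rho_\mu\mu^r\|P_\mu\phi^{\rm nl}\|_X&\lesssim\mu^{-2\delta}D^2&&\text{for }\mu\ge N_0,\\
\mu^{1/2}N^{r-3/4}\|P_\mu\phi^{\rm nl}\|_{Y_\mu}&\lesssim N^{-2\delta}D^2&&\text{for }\mu\le N .
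\end{align*}
As observed after the definition of $\cY$, these two bounds control the whole norm. Thus
\begin{equation}\label{phibound}
\|\phi\|_\cY\le C_1(D+N^{-2\delta}D^2),
\end{equation}
where $C_1\ge1$ does not depend on $R$, $N$ or $T'$.

Choose $R=4C_1D$, and let $N$ be the least admissible dyadic number with
$N^\delta\ge C_*R$. The constants $C_1$ and $C_*$ are polynomial in $T$, so $N$ is bounded by a
power of $1+T+D$ times a constant. By \eqref{phibound}, $\|\phi\|_\cY\le R$ on $J$ implies
$\|\phi\|_\cY\le R/2$ on $J$.

The function $T'\mapsto\|\one_{[0,T']}\phi\|_\cY$ vanishes at $T'=0$. It is continuous, since
$\phi$ is smooth and the $\cY$ norm is dominated by the $H^{1/2-\eps}_tH^2_x$ norm. Therefore
\eqref{boot} and \eqref{psibound} hold with $J=[0,T]$.

It remains to recover the Sobolev norms. For $t\in[0,T]$ we have
$\|I\psi(t)\|_{L^2}\lesssim N^\sigma D$, and \eqref{high} gives
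\[
\lambda^{-\sigma}\|P_\lambda\psi(t)\|_{L^2}\lesssim
\lambda^{-\sigma}\|P_\lambda\psi_0\|_{L^2}+RD\lambda^{-2\delta}\qquad(\lambda>N).
\]
By \eqref{linW} and Proposition \ref{p.wave}, the quantity
$\mu^{r-1}\|P_\mu(\mu\phi^{\rm nl},\p_t\phi^{\rm nl})(t)\|_{L^2}$ is $O(ND^2)$ for $\mu\le N$ and
$O(\mu^{-2\delta}D^2)$ for $\mu>N$. Square summation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By time reversal it suffices to consider $t\ge0$. Proposition \ref{p.apriori} gives
\eqref{growth} for $H^\infty$ data when $s<0$. If $s=0$ and $1/4<r<3/4$, then $(-\sigma,r)$
satisfies \eqref{range} for small $\sigma>0$. The proposition then bounds $\phi$, and the
conservation of charge bounds $\psi$. So \eqref{growth} holds for $H^\infty$ data in the whole
range \eqref{range}.

Approximate given data in $\cH^{s,r}$ by $H^\infty$ data. The corresponding global solutions
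stay in a fixed ball of $\cH^{s,r}$ on $[0,T]$. Divide $[0,T]$ into finitely many intervals,
each shorter than the local existence time of \cite{DFS2} for this ball. On each interval
the local solution map is Lipschitz. By induction over the intervals, the approximations
converge in $C([0,T];\cH^{s,r})$, and on each interval the limit is the local solution of
\cite{DFS2}. The same finite iteration gives (i), and (ii) passes to the limit.
\end{proof}

\begin{remark}
The two restrictions on $r$ in \eqref{range} are exactly those used in the proof. The lower
bound enters through \eqref{numerology}, and the upper bound through Proposition
\ref{p.wave}. They are compatible only if $s>-1/5$. We make no claim about the Cauchy
problem outside this region.
\end{remark}

\end{document}
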